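\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{propA}{Proposition A {\rm(Prop.\,\ref{P:A})}}
\newtheorem*{propB}{Proposition B {\rm(Prop.\,\ref{P:B})}}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rema}[equation]{Remark}
\newcommand\inv{^{-1}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Lt{\otimes^{\mathbf L}}

\title[Failure of semi-convergence]{Multifraction reduction in Artin--Tits monoids:
the failure of semi-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that multifraction reduction need not be semi-convergent for an
Artin--Tits monoid, which refutes Dehornoy's Conjecture~$\mathbf A$. We give an
explicit irreducible multifraction of depth~$25$ that represents~$1$, both in a
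monoid with seven generators and in a simply laced monoid with nine generators.
In the other direction, reduction is semi-convergent up to depth~$5$ for every
Artin--Tits monoid: an element of an Artin--Tits group has at most one
expression as an irreducible right fraction.
\end{abstract}

\maketitle

\section{Introduction}

Multifraction reduction is a rewrite system, introduced by Dehornoy~\cite{Dit},
that acts on the expressions $a_1a_2\inv a_3a_4\inv\cdots$ with entries in a
gcd-monoid. It is called \emph{semi-convergent} if every expression that
represents~$1$ in the enveloping group reduces to a trivial one, and
\emph{$n$-semi-convergent} if this holds for the expressions with at most $n$
entries. The central conjecture of the theory, Conjecture~$\mathbf A$
of~\cite{Diu}, asserts that reduction is semi-convergent for every Artin--Tits
monoid.

The conjecture is true in type~FC~\cite{Dit}, and $3$-semi-convergence holds for
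all Artin--Tits monoids~\cite{Diu}. A weakening, in which trivial entries may be
added, holds in sufficiently large type~\cite{DHR}. The word problem, which
motivated the conjecture, has recently been given a solution by unrelated
methods in the preprint~\cite{OA}; that result is not used here.

On the negative side, Dehornoy and Wehrung~\cite{DW} constructed, for each even
$n\ge2$, a gcd-monoid for which semi-convergence first fails at depth~$n$
(Propositions~B and~C of~\cite{DW}). Their monoids are built from finite posets
for that purpose, and they leave open whether such a failure can occur in an
Artin--Tits monoid. We prove that it can.

\begin{propA}
Let $\Gamma$ be the Coxeter graph obtained from a hexagon with all labels~$3$ by
attaching to one of its vertices either one pendant edge with a finite label
$m\ge6$, or three pendant edges with label~$3$. Then the Artin--Tits monoid
of\/~$\Gamma$ admits an explicit nontrivial irreducible multifraction of
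depth~$25$ that represents~$1$. So Conjecture~$\mathbf A$ is false, even for
simply laced graphs.
\end{propA}

Conjectures $\mathbf B$, $\mathbf C$ and $\mathbf C_{\mathrm{unif}}$
of~\cite{Diu} imply Conjecture~$\mathbf A$, so they are false too. By contrast,
the failure at depth~$4$ exhibited in~\cite{DW} never occurs in an Artin--Tits
monoid.

\begin{propB}
Reduction is $5$-semi-convergent for every Artin--Tits monoid. Equivalently,
every right fraction in an Artin--Tits group has exactly one expression
$ac\inv$ in which the positive elements $a$ and~$c$ have no nontrivial common
right divisor.
\end{propB}

Thus the behaviour described in \cite[Prop.~C]{DW} is realized by the monoids of
Proposition~A: for each of them there is an~$n$, with $6\le n\le25$, such that
reduction is $p$-semi-convergent for $p<n$ but not $n$-semi-convergent. We do
not determine this~$n$.

As in~\cite{DW}, our multifraction comes from a closed zigzag in a poset, here
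the weak order of the affine symmetric group. That zigzag is reducible. The new
step is to conjugate it by the pendant generators, which keeps its value equal
to~$1$ and blocks all the reductions. Proposition~B is proved by reading
divisibility in the top cohomology of a categorical action. This idea is due to
Brav and Thomas~\cite{BT}. Jensen~\cite{Je} used it to reprove Paris's embedding
theorem~\cite{Pa}, and Licata and Queffelec~\cite{LQ} used it to detect positive
braids in types~ADE.

Section~\ref{S:Pre} collects the background, and Section~\ref{S:Small} treats
small depths. In Section~\ref{S:Zig}, we give conditions under which a zigzag of
affine permutations yields an irreducible multifraction. A zigzag satisfying
them is displayed in Section~\ref{S:Ex}. Section~\ref{S:Q} lists what remains
open.

\section{Multifraction reduction}\label{S:Pre}

We recall what is needed about reduction and about divisibility in Artin--Tits
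monoids.

\subsection{Reducibility}
Let $M$ be an Artin--Tits monoid. A (positive) \emph{multifraction} of
\emph{depth}~$n$ is a sequence $a_1/\cdots/a_n$ of elements of~$M$. It is
\emph{trivial} if all its entries are~$1$, and \emph{unital} if
$a_1a_2\inv a_3\cdots=1$ holds in the group. We need not recall the effect of
the rewrite rules, only when they apply~\cite[Sec.~2.3]{DW}. The multifraction
is \emph{reducible at level~$i$}, for $1\le i<n$, if there exists $x\ne1$ such
that
\begin{itemize}
\item for $i=1$: $x$ right divides $a_1$ and $a_2$;
\item for $i$ even: $x$ left divides $a_{i+1}$ and has a common right multiple
with~$a_i$;
\item for $i\ge3$ odd: $x$ right divides $a_{i+1}$ and has a common left
multiple with~$a_i$.
\end{itemize}
In each case $x$ may be taken to be an atom. The multifraction is
\emph{irreducible} if it is reducible at no level. A nontrivial irreducible
unital multifraction of depth~$n$ contradicts $n$-semi-convergence.

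\begin{prop}[{\cite[Sec.~6]{Diu}, see also \cite[Sec.~2.3]{DW}}]\label{P:Four}
For a gcd-monoid, $4$-semi-convergence holds if and only if the monoid embeds in
its group and each right fraction has a unique expression $ac\inv$ with $a,c$
having no nontrivial common right divisor. Moreover, $4$-semi-convergence
implies $5$-semi-convergence.
\end{prop}

\subsection{Artin--Tits monoids}
Let $S$ be the finite set of atoms of~$M$, let $(m_{st})$ be the Coxeter matrix,
and let $W$ be the Coxeter group, with length function~$\ell$. The following
facts are classical~\cite{BS,Mi}.

The monoid $M$ is cancellative, and elements with a common right (resp.\ left)
multiple have a right (resp.\ left) lcm. All words for an element~$a$ involve
the same set of letters, $\supp(a)$. For $J\subseteq S$, the submonoid $M_J$
generated by~$J$ is closed under divisors and lcms. The elements of~$J$ have a
common right, or left, multiple if and only if $J$ is \emph{spherical}, that is,
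$W_J$ is finite. Their lcm on either side is then the lift $\Delta_J$ of the
longest element of~$W_J$, and conjugation by $\Delta_J$ permutes~$J$.

Reduced words define a section $\sigma\colon W\to M$, whose values are called
\emph{simple}. Factors of simple elements are simple, lcms of simple elements
are simple, and the square of an atom is not simple. Every element has a
greatest simple right divisor. We write $f\le g$ for the right weak order
of~$W$. This relation holds if and only if $\sigma(f)$ left divides $\sigma(g)$,
and then $\sigma(g)=\sigma(f)\sigma(f\inv g)$. An atom~$s$ right divides
$\sigma(g)$ if and only if $\ell(gs)<\ell(g)$, if and only if the root
$g(\alpha_s)$ is negative in the geometric representation.

\begin{lemm}\label{L:Supp}
Assume that $a,b\in M$ have disjoint supports.

{\rm(i)} An atom that left divides $ab$ either left divides~$a$, or left
divides~$b$ and commutes with every letter of~$a$. The symmetric statement holds
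for right divisors.

{\rm(ii)} If all letters of $a$ commute with all letters of~$b$, then $ab$ is
the lcm of $a$ and~$b$ on both sides.
\end{lemm}

\begin{proof}
Consider the shuffles of a word for~$a$ with a word for~$b$ in which
$x\in\supp(a)$ always comes before $y\in\supp(b)$ when $m_{xy}\ne2$. No relation
of length at least~$3$ between such an~$x$ and such a~$y$ applies to these
words, and the other relations preserve the family. So the family contains all
words for~$ab$, which gives~(i). In~(ii), the submonoid generated by the two
supports is the direct product of $M_{\supp(a)}$ and $M_{\supp(b)}$.
\end{proof}

\section{Semi-convergence in small depth}\label{S:Small}

In this section $M$ is an arbitrary Artin--Tits monoid. We map it to a monoid
with labels $2,3,\infty$, and let the latter act on the derived category of a
preprojective algebra.

\subsection{Unfolding}
The following construction is a variant of those of Crisp~\cite{Cr} and
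Paris~\cite{Pa}. Lemma~\ref{L:Fold} is a standard property of such maps
(compare~\cite{Go}), and we include its proof.

Choose a positive common multiple $N$ of the numbers $m_{st}-1$ with $s\ne t$
and $m_{st}<\infty$. We define a Coxeter graph $\widetilde\Gamma$. For each
$s\in S$, take a set $p(s)$ of $N$ pairwise nonadjacent vertices. For
$m_{st}<\infty$, make $p(s)\cup p(t)$ a disjoint union of paths with label~$3$,
each having $m_{st}-1$ vertices taken alternately in $p(s)$ and~$p(t)$. This is
possible with $N/(m_{st}-1)$ paths starting on each side. For $m_{st}=\infty$,
join $p(s)$ to $p(t)$ by a perfect matching with label~$\infty$. Finally, add
one vertex joined to all others with label~$\infty$.

Let $\widetilde M$ be the monoid of $\widetilde\Gamma$, and let $\varphi(s)$ be
the product of the elements of~$p(s)$. The Coxeter number of type $A_{m-1}$
is~$m$. Hence, for $m_{st}<\infty$, both alternating products of $m_{st}$
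factors $\varphi(s),\varphi(t)$ are equal to $\Delta_{p(s)\cup p(t)}$
\cite[Ch.~V, \S6, Ex.~2]{Bo}. So $\varphi$ extends to a morphism of monoids and
to a morphism of groups.

\begin{lemm}\label{L:Fold}
For $a\in M$ and $x\in p(s)$, the atom $x$ left divides $\varphi(a)$ if and only
if $s$ left divides~$a$. The same holds on the right.
\end{lemm}

\begin{proof}
Assume that $x$ left divides $\varphi(a)$, and use induction on the length
of~$a$. Let $t$ be an atom left dividing~$a$. We may assume $t\ne s$. Since $x$
and $\varphi(t)$ have a common right multiple, $m=m_{st}$ is finite. Let $e_k$
be the product $tst\cdots$ with $k$ factors. We show that $e_k$ left divides~$a$
for $1\le k\le m$; as $s$ left divides $e_m$, this suffices.

Suppose $a=e_ka'$ with $1\le k<m$. The element $x\varphi(e_k)$ is a factor of
$\Delta_{p(s)\cup p(t)}$, hence simple, so $x$ does not left divide
$\varphi(e_k)$. The right lcm of $x$ and $\varphi(e_k)$ is therefore a right
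multiple of $\varphi(e_k)y$ for some atom~$y$. This lcm left divides both
$\Delta_{p(s)\cup p(t)}$ and $\varphi(a)$. Thus $y$ lies in $p(s)\cup p(t)$, it
left divides $\varphi(a')$, and $\varphi(e_k)y$ is simple. The last property
shows that $y$ does not lie over the last letter of~$e_k$. By induction, the
other letter left divides~$a'$, so $e_{k+1}$ left divides~$a$. The converse
implication is clear, and the right hand version is symmetric.
\end{proof}

\subsection{Tilting ideals}
Replace each edge of $\widetilde\Gamma$ with label~$\infty$ by a double edge,
and orient the resulting graph without cycles. This gives a connected non-Dynkin
quiver. Let $\Lambda$ be its completed preprojective algebra over~$\mathbb C$.
For a vertex~$x$ with idempotent~$e_x$, put $I_x=\Lambda(1-e_x)\Lambda$ and
$L_x=\Lambda/I_x$. Then $I_x^2=I_x$, and every nonzero finitely generated module
has some $L_x$ as a quotient. Tensor products are taken over~$\Lambda$. We use
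the following results of Buan, Iyama, Reiten and Scott
\cite[Sec.~III.1]{BIRS}; see also \cite[Secs.~1.1 and~2.1]{AIRT}.
\begin{itemize}
\item For a reduced word $x_1\cdots x_k$ of an element~$w$ of the Coxeter group
of~$\widetilde\Gamma$, the ideal $I_w=I_{x_1}\cdots I_{x_k}$ depends only
on~$w$. Multiplication induces an isomorphism
$I_{x_1}\Lt\cdots\Lt I_{x_k}\cong I_w$.
\item The map $w\mapsto I_w$ is injective.
\item On either side, $I_w$ is a finitely generated tilting module with
endomorphism ring~$\Lambda$.
\end{itemize}
By~\cite{Ri}, the last point makes $I_x$ invertible in the derived category of
bimodules, and invertible complexes are perfect on each side. By the first
point, $x\mapsto I_x$ extends to a morphism~$T$ from the group
of~$\widetilde M$ to the group of isomorphism classes of invertible complexes.

If complexes $E$ and $F$ have no cohomology above degrees $k$ and~$l$
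respectively, then $E\Lt F$ has none above degree $k+l$, and
\begin{equation}\label{E:Top}
H^{k+l}(E\Lt F)\cong H^k(E)\otimes H^l(F).
\end{equation}
So, for $a\in\widetilde M$, the complex $T(a)$ has no cohomology in positive
degrees, and $J(a):=H^0(T(a))$ satisfies $J(ab)\cong J(a)\otimes J(b)$.

\begin{lemm}\label{L:Detect}
For $a\in\widetilde M$, we have $J(a)\otimes L_x=0$ if and only if $x$ right
divides~$a$. Similarly, $L_x\otimes J(a)=0$ holds if and only if $x$ left
divides~$a$.
\end{lemm}

\begin{proof}
By symmetry we only prove the first statement. If $x$ right divides~$a$, we use
$I_x\otimes L_x=I_x/I_x^2=0$. Assume that it does not, and argue by induction on
the length of~$a$, the case $a=1$ being clear. Write $a=a'\sigma(w)$, where
$\sigma(w)$ is the greatest simple right divisor of~$a$. Then
$\ell(wx)>\ell(w)$, so the finitely generated left module
$V=I_w\otimes L_x=I_w/I_{wx}$ is nonzero. Let $L_y$ be a quotient of~$V$.

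Suppose $J(a)\otimes L_x=0$, that is, $J(a')\otimes V=0$. Then
$J(a')\otimes L_y=0$, so $y$ right divides~$a'$ by induction. The maximality
of~$\sigma(w)$ forces $\ell(yw)<\ell(w)$. Hence $I_w=I_yI_{yw}$, which gives
$I_yI_w=I_w$ and $I_yV=V$. This implies $I_yL_y=L_y$, whereas $I_yL_y=0$.
\end{proof}

\subsection{Irreducible fractions}
We now abbreviate $T\circ\varphi$ and $J\circ\varphi$ to $T$ and~$J$.

\begin{prop}\label{P:B}
Let $a,b,c,d\in M$ satisfy $ac\inv=bd\inv$ in the group. Assume that neither the
pair $a,c$ nor the pair $b,d$ has a nontrivial common right divisor. Then $a=b$
and $c=d$ hold in~$M$. Consequently, reduction is $5$-semi-convergent for~$M$.
\end{prop}

\begin{proof}
Put $z=b\inv a=d\inv c$, so that $a=bz$ and $c=dz$. Let $k$ be the largest
degree in which $T(z)$ has nonzero cohomology. Since $T(z)$ is perfect, the left
module $H^k(T(z))$ is finitely generated, so it has a quotient~$L_x$.

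Suppose $k>0$. Then \eqref{E:Top} gives
$J(b)\otimes H^k(T(z))=H^k(T(a))=0$, whence $J(b)\otimes L_x=0$. In the same
way, $J(d)\otimes L_x=0$. By Lemma~\ref{L:Detect}, $x$ right divides
$\varphi(b)$ and $\varphi(d)$. Thus $x$ lies in some $p(s)$, and $s$ right
divides $b$ and~$d$ by Lemma~\ref{L:Fold}. This contradicts the assumption, so
$k\le0$.

We claim that, for all $e,f\in M$ with $e=fz$ in the group, $f$ left divides~$e$
in~$M$. This is clear for $f=1$. Otherwise write $f=sf'$ with $s\in S$, and take
$x\in p(s)$. By~\eqref{E:Top} and Lemma~\ref{L:Detect}, we have
\[
L_x\otimes J(e)\cong L_x\otimes J(f)\otimes H^0(T(z))=0.
\]
Lemmas~\ref{L:Detect} and~\ref{L:Fold} then give $e=se'$ for some $e'\in M$. As
$e'=f'z$, the claim follows by induction on the length of~$f$.

So $b$ left divides~$a$, and $d$ left divides~$c$. Exchanging the two fractions
gives the reverse divisibilities, whence $a=b$ and $c=d$. The case $c=d=1$ shows
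that $M$ embeds in its group, and we conclude by Proposition~\ref{P:Four}.
\end{proof}

\section{Zigzags and irreducible multifractions}\label{S:Zig}

We turn to the construction of irreducible unital multifractions. From now on,
the atom set of~$M$ is $X\cup U$, and we assume the following.
\begin{itemize}
\item The set $X=\{s_0,\dots,s_5\}$ spans a hexagon, in this cyclic order, with
all labels~$3$.
\item Each vertex of $U$ is joined to $s_0$ and to no other vertex.
\item The set $K=U\cup\{s_0\}$ is spherical, while $K\cup\{s_1\}$, and hence
$K\cup\{s_5\}$, is not.
\end{itemize}
The graphs of Proposition~A satisfy these assumptions. In the first case, $K$
has type $I_2(m)$, and the triangle group of type $(2,3,m)$ is infinite for
$m\ge6$. In the second case, $K$ has type~$D_4$ and $K\cup\{s_1\}$ has
type~$\widetilde D_4$. We put $Y=\{s_1,\dots,s_5\}$ and $Y_0=\{s_2,s_3,s_4\}$.

\subsection{Two obstructions to common multiples}
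Let $u$ be the product of the elements of~$U$. It commutes with every element
of~$M_Y$. Put $\Delta=\Delta_K$. The elements $u$ and $us_0$ are simple and lie
in~$M_K$, so they right divide~$\Delta$. Define $A,B\in M_K$ and $t\in K$ by
\[
\Delta=Au=Bus_0,\qquad t\Delta=\Delta s_0 .
\]
For instance, if $U=\{u\}$ and the label is~$6$, we have $A=s_0us_0us_0$,
$B=us_0us_0$ and $t=s_0$. In the group, we obtain
\begin{equation}\label{E:AB}
B\inv A=us_0u\inv .
\end{equation}

\begin{lemm}\label{L:AB}
{\rm(i)} The support of $A$ contains~$s_0$, and no atom other than~$t$ left
divides~$A$. No element of~$U$ right divides~$B$.

{\rm(ii)} The element $\Delta$ is the right lcm of $t$ and~$B$, and also the
right lcm of $t$ and~$Bu$.
\end{lemm}

\begin{proof}
(i) The letter $s_0$ occurs in~$\Delta$ and not in~$u$, so it occurs in~$A$. We
have $\Delta=u'A$, where $u'=\Delta u\Delta\inv$ is the product of the pairwise
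commuting elements of $K\setminus\{t\}$. As $\Delta$ is simple, none of these
left divides~$A$. As $Bu$ is simple, no element of~$U$ right divides~$B$.

(ii) The element $tBu=\Delta$ is simple, so $t$ does not left divide~$Bu$. Hence
the right lcm of $t$ and~$B$ is~$Br$, where $r$ left divides~$us_0$ but not~$u$.
Every word for $us_0$ ends with~$s_0$, which forces $r=us_0$. The second
assertion follows.
\end{proof}

\begin{lemm}\label{L:Block}
{\rm(i)} Assume that $c\in M_X$ has no common right multiple with~$s_0$. Then
$t$ has no common right multiple with~$Buc$. If $c$ lies in~$M_Y$, then $t$ has
none with~$Bc$ either.

{\rm(ii)} If $r\in M_Y$ has a common left multiple with~$A$, then $r$ lies
in~$M_{Y_0}$.
\end{lemm}

\begin{proof}
(i) By Lemma~\ref{L:AB}(ii), a common right multiple of $t$ and $Buc$ is a right
multiple of $Bus_0$. Cancelling $Bu$ gives a common right multiple of $c$
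and~$s_0$. Now let $c\in M_Y$. From a common right multiple of $t$ and~$Bc$, we
obtain in the same way a common right multiple of $us_0$ and~$c$. By
Lemma~\ref{L:Supp}(ii), it is a right multiple of~$uc$. Cancelling~$u$ again
gives a common right multiple of $c$ and~$s_0$.

(ii) Assume that $r$ right divides~$eA$. As $u$ commutes with~$r$, the element
$r$ also right divides $eAu=e\Delta$. If $r\notin M_{Y_0}$, write $r=r'sr''$
with $s\in\{s_1,s_5\}$ and $r''\in M_{Y_0}$. By Lemma~\ref{L:Supp}(ii), we have
$e\Delta=e'\Delta r''$ for some~$e'$. Cancelling~$r''$ shows that $s$ right
divides~$e'\Delta$. So the elements of $K\cup\{s\}$ have a common left multiple,
although this set is not spherical.
\end{proof}

\subsection{Affine permutations}
We identify $W_X$ with the group of bijections $g$ of~$\mathbb Z$ that satisfy
$g(i+6)=g(i)+6$ and $g(1)+\dots+g(6)=21$; see \cite[Sec.~8.3]{BB}. Such a~$g$ is
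given by its \emph{window} $[g(1),\dots,g(6)]$. For $1\le i\le5$, the window of
$gs_i$ is obtained by exchanging the entries in positions $i$ and $i+1$, and
\[
gs_0=[\,g(6)-6,\ g(2),\ g(3),\ g(4),\ g(5),\ g(1)+6\,].
\]
Thus $f\inv g$ lies in~$W_Y$ exactly when the windows of $f$ and~$g$ have the
same set of entries.

Say that $x$ \emph{precedes} $y$ in~$g$ if $g\inv(x)<g\inv(y)$. An
\emph{inversion} of~$g$ is a pair $(x,y)$ such that $x>y$ and $x$ precedes~$y$.
Then $f\le g$ holds if and only if every inversion of~$f$ is an inversion
of~$g$. When the two windows have the same entries, it is enough to compare the
inversions inside the windows. The atom $s_i$ right divides $\sigma(g)$ if and
only if $g(i)>g(i+1)$. It left divides $\sigma(g)$ if and only if $i+1$
precedes~$i$ in~$g$.

\begin{defi}\label{D:Rigid}
Let $v_1,z_1,\dots,v_k,z_k$ belong to~$W_X$. Put $z_0=z_k$, and let $Q_j$ and
$P_j$ be the first and the last entry in the window of~$v_js_0$. We call the
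sequence a \emph{rigid zigzag} of length~$k$ if the following conditions hold.
\begin{itemize}
\item[(Z1)] For each $j$, we have $z_{j-1}\ge v_j\le v_js_0\le z_j$.
\item[(Z2)] For each $j$, the integer $v_j(6)$ precedes $v_j(1)$ in $z_{j-1}$.
\item[(Z3)] For each $j$, the windows of $v_js_0$ and $z_j$ have the same
entries, and the four entries other than $Q_j,P_j$ occur in the same order in
both.
\item[(Z4)] For $j<k$, the windows of $z_j$ and $v_{j+1}$ have the same entries.
If two neighbours $z_j(i),z_j(i+1)$, with $1\le i\le5$, occur in the opposite
order in $v_{j+1}$, then $z_j(i)=Q_j$ or $z_j(i+1)=P_j$.
\item[(Z5)] The set of entries in the window of $z_k$ differs from those of
$v_1$ and of~$v_1s_0$.
\end{itemize}
\end{defi}

\subsection{The multifraction of a rigid zigzag}
Given a rigid zigzag, we put
\[
c_j=\sigma(v_j\inv z_{j-1}),\qquad w_j=\sigma((v_js_0)\inv z_j).
\]
By (Z3) and (Z4), all these elements lie in~$M_Y$, except for $c_1$, which lies
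in~$M_X$.

\begin{prop}\label{P:Crit}
For every rigid zigzag of length~$k$, the multifraction
\begin{equation}\label{E:Main}
u\,/\,Buc_1\,/\,Aw_1\,/\,Bc_2\,/\,Aw_2\,/\cdots/\,Bc_k\,/\,Aw_k ,
\end{equation}
which has depth $2k+1$, is nontrivial, unital and irreducible.
\end{prop}

\begin{proof}
It is nontrivial since $u\ne1$. We compute its value, and then examine the
levels in turn.

\smallskip\noindent\emph{The value.}
Use~\eqref{E:AB}, and the fact that $u$ commutes with~$M_Y$. The value
of~\eqref{E:Main} in the group is
\[
u\cdot(c_1\inv s_0w_1)(c_2\inv s_0w_2)\cdots(c_k\inv s_0w_k)\cdot u\inv .
\]
By (Z1), we have $\sigma(z_{j-1})=\sigma(v_j)c_j$ and
$\sigma(z_j)=\sigma(v_j)s_0w_j$. So the $j$th bracket is
$\sigma(z_{j-1})\inv\sigma(z_j)$. As $z_0=z_k$, the product is~$1$.

\smallskip\noindent\emph{Level $2j$, for $1\le j\le k$.}
We first observe that
\begin{equation}\label{E:NoLcm}
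\text{$c_j$ and $s_0$ have no common right multiple.}
\end{equation}
Indeed, their right lcm would be $\sigma(f)$ for some $f\in W_X$. By (Z2), the
pair $(6,1)$ is an inversion of $v_j\inv z_{j-1}$, and $(1,0)$ is an inversion
of~$s_0$. Both would be inversions of~$f$, so $6$ would precede~$0$ in~$f$. This
contradicts $f\inv(6)=f\inv(0)+6$.

Let $x$ be an atom left dividing~$Aw_j$. By Lemmas~\ref{L:Supp}(i)
and~\ref{L:AB}(i), either $x=t$, or $x$ left divides~$w_j$ and commutes
with~$s_0$. In the second case we have $x=s_i$ with $2\le i\le4$, and the
entries in positions $i$ and $i+1$ of $v_js_0$ occur in the opposite order
in~$z_j$. This is excluded by~(Z3), so $x=t$. By~\eqref{E:NoLcm} and
Lemma~\ref{L:Block}(i), $t$ has no common right multiple with the preceding
entry of~\eqref{E:Main}.

\smallskip\noindent\emph{Level $2j+1$, for $1\le j<k$.}
Let $x$ be an atom right dividing~$Bc_{j+1}$. Suppose that $x$ does not right
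divide~$c_{j+1}$. By Lemmas~\ref{L:Supp}(i) and~\ref{L:AB}(i), $x$ is then~$s_0$
and commutes with~$c_{j+1}$, contrary to~\eqref{E:NoLcm}. So $x$ right divides
$c_{j+1}$. This means that $x=s_i$, with $1\le i\le5$, and that
$z_j(i),z_j(i+1)$ occur in the opposite order in~$v_{j+1}$. Put
$h=(v_js_0)\inv z_j$, so that $w_j=\sigma(h)$. By (Z4), we have
\begin{equation}\label{E:Ends}
h(i)=1\quad\text{or}\quad h(i+1)=6 .
\end{equation}
Suppose that $x$ and $Aw_j$ have a common left multiple. The left lcm of $x$
and~$w_j$ is a simple element of~$M_Y$, so it can be written
$\sigma(f)w_j=\sigma(fh)$ with $f\in W_Y$. As $x$ right divides it, we have
$fh(i)>fh(i+1)$. On the other hand, cancelling~$w_j$ shows that $\sigma(f)$
and~$A$ have a common left multiple. By Lemma~\ref{L:Block}(ii), $f$ lies
in~$W_{Y_0}$, so it fixes $1$ and~$6$. Then \eqref{E:Ends} gives $fh(i)=1$ or
$fh(i+1)=6$. As $fh$ permutes $\{1,\dots,6\}$, this is a contradiction.

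\smallskip\noindent\emph{Level $1$.}
Suppose that some $x\in U$ right divides~$Buc_1$, and put $g=v_1\inv z_k$. The
left lcm of $x$ and $c_1=\sigma(g)$ is simple and right divides~$Buc_1$. So it
has the form $\sigma(f)c_1=\sigma(fg)$ with $f\in W_K$, and the root
$fg(\alpha_x)$ is negative. The action of~$f$ does not change the coordinates on
$\alpha_{s_1}$ and~$\alpha_{s_5}$. It therefore suffices to show that one of
these two coordinates of $g(\alpha_x)$ is positive.

The group $W_Y$ fixes $\alpha_x$, so we may replace $g$ by the shortest
element~$g'$ of~$gW_Y$. By (Z5), $g'$ is neither $1$ nor~$s_0$. All reduced
words for~$g'$ end with~$s_0$, so such a word ends with $ss_0$, where
$s\in\{s_1,s_5\}$. We have
\[
ss_0(\alpha_x)=\alpha_x+\lambda(\alpha_{s_0}+\alpha_s),\qquad
\lambda=2\cos(\pi/m_{xs_0})>0 .
\]
Applying the remaining letters, from right to left, decreases no coordinate.
Indeed, let $e\in W_X$ and $y\in X$ satisfy $\ell(ye)>\ell(e)$. Then
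$e\inv(\alpha_y)$ is a positive root supported on~$X$, so the invariant form
satisfies
$\langle\alpha_y,e(\alpha_x)\rangle=\langle e\inv(\alpha_y),\alpha_x\rangle\le0$.
Hence $ye(\alpha_x)-e(\alpha_x)$ is a nonnegative multiple of~$\alpha_y$. So the
coordinate of $g(\alpha_x)$ on~$\alpha_s$ is positive, as required.
\end{proof}

\section{A counter-example}\label{S:Ex}

It remains to exhibit one rigid zigzag.

\begin{table}[ht]
\footnotesize
\[
\begin{array}{r|l|l|l|l}
j&v_j&v_js_0=[Q_j,\dots,P_j]&z_j&\text{reversed in }v_{j+1}\\ \hline
1&[0,7,5,4,2,3]&[-3,7,5,4,2,6]&[7,6,5,4,2,-3]&(7,\mathbf{6})\\
2&[6,5,4,2,-3,7]&[1,5,4,2,-3,12]&[12,5,4,2,1,-3]&(\mathbf{1},-3)\\
3&[-3,12,5,4,2,1]&[-5,12,5,4,2,3]&[12,5,4,3,2,-5]&(4,\mathbf{3})\\
4&[3,12,5,2,-5,4]&[-2,12,5,2,-5,9]&[12,9,5,2,-2,-5]&(12,\mathbf{9}),(\mathbf{-2},-5)\\
5&[9,5,2,-5,-2,12]&[6,5,2,-5,-2,15]&[15,6,5,2,-5,-2]&(\mathbf{6},5)\\
6&[5,15,2,-5,-2,6]&[0,15,2,-5,-2,11]&[15,11,2,0,-5,-2]&(\mathbf{0},-5)\\
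7&[-5,15,11,2,-2,0]&[-6,15,11,2,-2,1]&[15,11,2,1,-2,-6]&(2,\mathbf{1})\\
8&[1,15,11,-2,-6,2]&[-4,15,11,-2,-6,7]&[15,11,7,-2,-4,-6]&(11,\mathbf{7})\\
9&[7,15,-2,-4,-6,11]&[5,15,-2,-4,-6,13]&[15,13,5,-2,-4,-6]&(15,\mathbf{13})\\
10&[13,5,-2,-4,-6,15]&[9,5,-2,-4,-6,19]&[19,9,5,-2,-4,-6]&(\mathbf{9},5)\\
11&[5,19,-2,-4,-6,9]&[3,19,-2,-4,-6,11]&[19,11,3,-2,-4,-6]&(\mathbf{3},-2)\\
12&[-2,19,11,-4,-6,3]&[-3,19,11,-4,-6,4]&[19,11,4,-3,-4,-6]&
\end{array}
\]
\caption{A rigid zigzag of length~$12$. The last column lists all pairs of
neighbours in the window of~$z_j$ that occur in the opposite order in~$v_{j+1}$.
A bold first entry is~$Q_j$, and a bold second entry is~$P_j$.}
\label{T:Zig}
\end{table}

\begin{lemm}\label{L:Table}
The sequence in Table~\ref{T:Zig} is a rigid zigzag.
\end{lemm}

\begin{proof}
The entries of $v_1$ are distinct modulo~$6$ and have sum~$21$. Each further
window is obtained from the previous one by applying~$s_0$ or by permuting the
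entries. So all of them define elements of~$W_X$. Conditions (Z3), (Z4) and (Z5)
are read directly from the table.

In every row we have $0<v_j(6)-v_j(1)<6$. The upper bound says that
$v_j(0)<v_j(1)$, that is, $v_j\le v_js_0$. For $j\ne5,6$, the window of~$z_j$ is
decreasing, so $z_j$ lies above every permutation with the same window entries.
In the windows of $z_5$ and~$z_6$, the only pair in increasing order is $-5,-2$.
That pair is also in increasing order in $v_5s_0$, $v_6$, $v_6s_0$ and~$v_7$.
This proves $v_js_0\le z_j$ for all~$j$, and $v_j\le z_{j-1}$ for $j\ge2$. It
also proves (Z2) for $j\ge2$, because $v_j(6)>v_j(1)$ and these two entries are
never $-2$ and~$-5$.

It remains to compare $v_1$ with $z_0=z_{12}$. Up to translation by multiples
of~$6$, the inversions of~$v_1$ are
\[
(7,5),\ (7,4),\ (7,3),\ (7,2),\ (5,4),\ (5,3),\ (5,2),\ (4,3),\ (4,2),\ (7,6).
\]
The permutation $z_{12}$ takes the values $7,5,4,3,2,0,6$ at the increasing
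positions $-11,-4,3,10,11,12,18$. So these ten pairs are inversions of~$z_{12}$,
and $v_1\le z_{12}$ holds. Moreover $v_1(6)=3$ precedes $v_1(1)=0$ in~$z_{12}$,
which is (Z2) for $j=1$.
\end{proof}

\begin{prop}\label{P:A}
Let $\Gamma$ satisfy the assumptions of Section~\ref{S:Zig}. Then the
multifraction~\eqref{E:Main} associated with Table~\ref{T:Zig} has depth~$25$,
and it is nontrivial, unital and irreducible. Hence reduction is not
$25$-semi-convergent for any Artin--Tits monoid whose graph contains $\Gamma$ as
a full subgraph.
\end{prop}

\begin{proof}
The first assertion follows from Proposition~\ref{P:Crit} and
Lemma~\ref{L:Table}. In a larger monoid, the multifraction is still unital. It
is still irreducible because the submonoid generated by $X\cup U$ is closed
under divisors and lcms.
\end{proof}

\begin{rema}
The table comes from a game played on sets of window entries. A move replaces
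two entries $p,q$ satisfying $p<q<p+6$ with $p+6$ and $q-6$. Condition~(Z4) is
met by requiring each move to push one of the two entries just created further
in the same direction. The twelve moves lead from $\{0,2,3,4,5,7\}$ to
$\{-6,-4,-3,4,11,19\}$. At the end, the six residue classes are back in their
initial order, with gaps that have not shrunk. This is what allows the zigzag to
close up.
\end{rema}

\section{Further questions}\label{S:Q}

By Propositions~A and~B, the least depth at which semi-convergence fails for
some Artin--Tits monoid lies between $6$ and~$25$. We do not know its value, and
we make no claim that the rank or the depth of our example is minimal.

The pendant vertices are essential in our argument, which therefore leaves open
the affine types, including~$\widetilde A_2$. We still know of no Artin--Tits
monoid outside type~FC for which reduction is semi-convergent, that is, of no
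Artin--Tits analogue of \cite[Prop.~A]{DW}.

Finally, the obstructions of Lemma~\ref{L:Block} only prevent an atom from
crossing a whole entry. So Proposition~A does not settle the padded form of the
conjecture, nor the related Property~H, both studied in~\cite{DHR}.

\end{document}
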